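# Sobolev norms of 2D Hartree equations: subpolynomial growth on the plane and a sharp estimate on the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the two-dimensional Hartree equation with an even potential $0\le V\in L^1$, Sohinger bounded the $H^s$ norm by $t^{4s/7+\varepsilon}$ on $\mathbb R^2$ and by $t^{s+\varepsilon}$ on $\mathbb T^2$. For every real $s>1$ we improve these bounds to $\exp(9s\sqrt{\log t})$ and $o(t^{s-1})$ respectively. For the cubic NLS on $\mathbb T^2$ we obtain $O(t^{s-1})$, with no $\varepsilon$-loss. We also show that our torus estimate, which is uniform over data bounded in $H^1$, is optimal for this class of potentials.

## 1. Introduction

Consider
$$
iu_t+\Delta u=F(u):=(V*|u|^2)u,\qquad u(0)=\Phi\in H^s,\quad s>1, \tag{1}
$$
on $\mathbb R^2$ or $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$. Here $V$ is a finite, real, even measure with total variation $\|V\|$. This includes real even $V\in L^1$ and the cubic NLS, $V=\pm\delta$.

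### Previous results

For even $0\le V\in L^1$, Sohinger [So] proved
$$
\|u(t)\|_{H^s(\mathbb R^2)}\lesssim (1+|t|)^{\frac47s+\varepsilon}\|\Phi\|_{H^s},\qquad
\|u(t)\|_{H^s(\mathbb T^2)}\lesssim (1+|t|)^{s+\varepsilon}\|\Phi\|_{H^s}.
$$

On the plane, I know of no better than polynomial bound for this class of potentials. See [KRS] for a recent account and for polynomial bounds with fractional dispersion. Uniform bounds hold when scattering is known, notably for $V=\delta$ by Dodson's theorem [D].

On the torus, polynomial bounds for the cubic NLS go back to Bourgain [B96] and Staffilani [St]. The best bound I know is $(1+|t|)^{s-1+\varepsilon}$; see Zhong [Z] and Planchon–Tzvetkov–Visciglia [PTV], where $s$ is an integer. Large finite growth was constructed in [CKSTT10]. Chen [Ch] recently constructed unbounded orbits, with subpolynomial rates.

### New results

In Theorems A and B, $u\in C([0,T];H^s)$ solves (1) and satisfies
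$$\sup_{0\le t\le T}\|u(t)\|_{H^1}\le E.$$
Constants depend only on $s$ and on upper bounds for $E$ and $\|V\|$. In particular, they do not depend on $T$.

**Theorem A.** On $\mathbb R^2$, for $0\le t\le T$,
$$
\|u(t)\|_{H^s}\le C\Big(\|\Phi\|_{H^s}+E\,e^{9s\sqrt{\log(2+t)}}\Big).
$$

**Theorem B.** On $\mathbb T^2$, for $0\le t\le T$,
$$
\|u(t)\|_{H^s}\le C\big(\|\Phi\|_{H^s}+E\,(1+t)^{s-1}\big).
$$
If $V\in L^1$, then $(1+t)^{s-1}$ can be replaced by $\varrho(t)(1+t)^{s-1}$, where $\varrho$ depends only on $V$ and $s$, and $\varrho(t)\to0$ as $t\to\infty$.

**Theorem C.** Let $s>1$, and let $\varrho$ be any positive function with $\varrho(t)\to0$ as $t\to\infty$. There are a continuous even $V\ge0$ on $\mathbb T^2$, smooth data $\Phi_j$ bounded in $H^1$, and times $t_j\to\infty$ such that the corresponding solutions satisfy
$$
\frac{\|u_j(t_j)\|_{H^s}}{\|\Phi_j\|_{H^s}+\varrho(t_j)\,t_j^{s-1}}\longrightarrow\infty .
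$$

If $V\ge0$, solutions are global, and conservation of mass and energy allows $E=C(\|V\|,\|\Phi\|_{H^1})\|\Phi\|_{H^1}$. Negative times follow by time reversal. So under exactly the hypotheses of [So], the ratio $\|u(t)\|_{H^s}/\|\Phi\|_{H^s}$ is $O(|t|^\varepsilon)$ for every $\varepsilon>0$ on $\mathbb R^2$, and $o(|t|^{s-1})$ on $\mathbb T^2$.

Theorem A needs no sign condition on $V$. It therefore also covers non-scattering solutions, such as arbitrary $H^1$-bounded solutions of the focusing cubic NLS.

I do not claim that the subpolynomial rate in Theorem A is optimal. Theorem C shows optimality of the uniform estimate in Theorem B, but it does not produce a single orbit growing at that rate.

### Ideas and credit

On the plane, the low frequencies need not disperse. It is enough that they move slowly compared with the high frequencies. We express this through a two-particle functional that uses only local conservation of mass, so no derivative or monotonicity of $V$ is needed.

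The functional is modelled on the interaction Morawetz and bilinear virial identities of [CKSTT04, PV]. Such identities are used inside a bootstrap in [IT]. Our recursion in frequency is in the spirit of the long-time Strichartz estimates of [D].

On the torus we use a truncated $H^s$ energy, as in [So], together with a lattice count that has no loss when three frequencies are comparable and the fourth is bounded. Theorem C uses resonant rectangles, as in [CKSTT10], with one vertex at a large background mode. Interactions of this type also drive the construction in [Ch]. Our limiting system is a dyadic model of Katz–Pavlović type [KP].

## 2. The plane: proof of Theorem A

Fix a smooth radial $\chi$ with $0\le\chi\le1$, equal to $1$ on $|\xi|\le1$ and supported in $|\xi|\le2$. Let $P_{\le N}$ have symbol $\chi(\xi/N)$. Put $P_N=P_{\le N}-P_{\le N/2}$ and $u_N=P_Nu$. The letters $N,N'$ denote dyadic numbers, and $D=2^{10}$.

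For an interval $J\subset[0,T]$ define
$$
S(N,J)=\sum_{N'>N}\|u_{N'}\|_{L^2(J;L^\infty)} .
$$
This is finite because $s>1$. It is nonincreasing in $N$ and subadditive in $J$.

Given $N\ge D$, write $u_{\rm lo}=P_{\le N/D}u$ and $u_{\rm hi}=u-u_{\rm lo}$. Then
$$\|u_{\rm hi}\|_{L^2(J;L^\infty)}\le S(N/D,J).$$
The function $F(u_{\rm lo})$ has Fourier support in $|\xi|\le 6N/D<N/64$. In particular $P_NF(u_{\rm lo})=0$.

With $\mathcal T(f_1,f_2,f_3)=(V*(f_1\bar f_2))f_3$, we have
$$
F(u)-F(u_{\rm lo})=\mathcal T(u_{\rm hi},u,u)+\mathcal T(u_{\rm lo},u_{\rm hi},u)+\mathcal T(u_{\rm lo},u_{\rm lo},u_{\rm hi}). \tag{2}
$$
The Minkowski and Hölder inequalities give $\|\mathcal T(f_1,f_2,f_3)\|_p\le\|V\|\prod\|f_j\|_{p_j}$ when $1/p=\sum1/p_j\le 1$. Using the exponents $(\infty,2,2)$, and then $(4,8,8)$ with Sobolev embedding, we get
$$
\|F(u)-F(u_{\rm lo})\|_1\lesssim\|u_{\rm hi}\|_\infty,\qquad \|P_NF(u)\|_2\lesssim N^{-1/2}E. \tag{3}
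$$

### 2.1. An endpoint estimate with logarithmic loss

**Lemma 1.** Let $J=[t_0,t_1]$ and $\ell=\log(2+N^2|J|)$. Let $v\in C(J;L^2)$ have Fourier support in $|\xi|\le2N$. Suppose that $h(t)=e^{-it\Delta}v(t)$ satisfies
$$\|h(b)-h(a)\|_2\le\|g\|_{L^2(a,b)}\quad\text{for all }[a,b]\subset J,$$
for some $g\in L^2(J)$. Then
$$
\|v\|_{L^2(J;L^\infty)}\lesssim \ell^{1/2}\|v(t_0)\|_2+\ell^{3/2}\|g\|_{L^2(J)} .
$$

*Proof.* The kernel of $e^{it\Delta}P_{\le2N}^2$ is $O(\min(N^2,|t|^{-1}))$. The integral of this bound over $|t|\le|J|$ is $O(\ell)$. The $TT^*$ argument and Young's inequality give the case $g=0$.

For general $g$ we use the Christ–Kiselev subdivision [CK]. By approximation we may assume $g>0$. Divide $J$ into $2^k$ intervals carrying equal shares of $\int_J g^2$. On each interval, let $h_k$ equal the value of $h$ at the left endpoint. Thus $h_0=h(t_0)$.

On each of these $2^k$ intervals, $h_k-h_{k-1}$ is constant and has norm at most $2^{-k/2}\|g\|_2$. Apply the case $g=0$ on each interval and sum the squares:
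$$
\|e^{it\Delta}(h_k-h_{k-1})\|_{L^2(J;L^\infty)}\lesssim\ell^{1/2}\|g\|_2 .
$$
By Bernstein's inequality,
$$\|e^{it\Delta}(h-h_k)\|_{L^2(J;L^\infty)}\lesssim N|J|^{1/2}2^{-k/2}\|g\|_2.$$
Stop when $2^k\ge2+N^2|J|$, which takes $O(\ell)$ steps. ∎

### 2.2. Fast waves cross the solution quickly

**Lemma 2.** Let $1\le L\le N/D$ and suppose $S(N/D,J)\le E$. Then for all $f\in L^2$ and $z\in\mathbb R^2$,
$$
\big\|(P_{\le L}u)(t,x-z)\,(e^{it\Delta}P_Nf)(x)\big\|_{L^2(J\times\mathbb R^2)}\lesssim (L/N)^{1/2}\|f\|_2 .
$$

*Proof.* Normalize $\|f\|_2=1$. Split $e^{it\Delta}P_Nf$ into four free waves of norm at most one, each with Fourier support in one of the half-planes $\pm\xi_j\ge N/4$. By symmetry it suffices to treat a piece $w$ supported in $\xi_1\ge N/4$.

Put $P=P_{\le N/32}$ and $v=Pu$. Fix a real Schwartz function $\phi_0$ on $\mathbb R$ with $\|\phi_0\|_2=1$ and Fourier support in $[-1,1]$. Set $\phi(\sigma)=L^{1/2}\phi_0(L\sigma)$ and $a(\sigma)=\int_{-\infty}^\sigma\phi^2$. For $r\in\mathbb R$ define
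$$
A(t,y)=\int a(x_1-y_1-r)|w(t,x)|^2dx,\qquad I(t)=\int A(t,y)|v(t,y)|^2dy .
$$
Then $0\le A\le1$ and $0\le I\le E^2$. The distributional Fourier transform of $A(t,\cdot)$ is supported in $|\eta|\le2L$.

The local mass identities are
$$
\partial_t|w|^2=-2\nabla\cdot\operatorname{Im}(\bar w\nabla w),\qquad
\partial_t|v|^2=-2\nabla\cdot\operatorname{Im}(\bar v\nabla v)+2\operatorname{Im}(\bar v\,PF(u)).
$$
Let $\Psi(t,x,y)=\phi(x_1-y_1-r)w(t,x)v(t,y)$. Since $\phi$ is real, these identities give
$$
I'=2\operatorname{Im}\iint\bar\Psi\,(\partial_{x_1}-\partial_{y_1})\Psi\,dx\,dy+2\operatorname{Im}\int\overline{PAPu}\;F(u)\,dy. \tag{4}
$$

On the Fourier support of $\Psi$ we have
$$\xi_1-\eta_1\ge N/4-N/16-2L\ge N/8.$$
By Plancherel, the first term of (4) is at least $\frac N4\|\Psi(t)\|_2^2$.

For the second term, let $B=PAP-A$. This operator is self-adjoint on $L^2$ and has norm $O(1)$ on $L^\infty$. It annihilates every $L^2$ function with Fourier support in $|\eta|\le N/64$, because $P$ fixes both that function and its product with $A$. Hence $Bu_{\rm lo}=0$ and $BF(u_{\rm lo})=0$. Since $A\bar uF(u)$ is real,
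$$
\operatorname{Im}\int\overline{PAPu}\,F(u)=\operatorname{Im}\int\overline{Bu}\,F(u)=\operatorname{Im}\int\overline{Bu_{\rm hi}}\,\big(F(u)-F(u_{\rm lo})\big).
$$
By (3), this is $O(\|u_{\rm hi}\|_\infty^2)$. Integrating (4) over $J$ gives, uniformly in $r$,
$$
\int_J\iint\phi^2(x_1-y_1-r)|w(t,x)|^2|v(t,y)|^2\,dx\,dy\,dt\lesssim \frac{E^2+S(N/D,J)^2}{N}\lesssim\frac1N. \tag{5}
$$

Finally, $P_{\le L}u=P_{\le L}v$. Apply Cauchy–Schwarz to the convolution defining $P_{\le L}v$, and then use $\langle\cdot\rangle^{-2}\lesssim\langle\cdot\rangle^{-2}*\phi_0^2$ on $\mathbb R$:
$$
\begin{aligned}
|P_{\le L}u(x-z)|^2&\lesssim L^2\int\langle L(x_1-z_1-y_1)\rangle^{-2}|v(y)|^2dy\\
&\lesssim L^2\int_{\mathbb R}\langle Lr\rangle^{-2}\int\phi^2(x_1-y_1-z_1-r)|v(y)|^2dy\,dr .
\end{aligned}
$$
Multiply by $|w(t,x)|^2$, integrate, and use (5). The result is $O(L/N)$. ∎

### 2.3. The frequency recursion

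**Proposition 3.** Let $N\ge2^{15}$, $J=[t_0,t_1]$ and $\ell=\log(2+N^2|J|)$. If $S(N/D,J)\le E$, then
$$
\sup_{t\in J}\|u_N(t)-e^{i(t-t_0)\Delta}u_N(t_0)\|_2\lesssim\ell^{1/2}N^{-1/3}S(N/D,J), \tag{6}
$$
$$
\|u_N\|_{L^2(J;L^\infty)}\lesssim\ell^2\big(\|u_N(t_0)\|_2+N^{-1/3}S(N/D,J)\big). \tag{7}
$$

*Proof.* Take $L=N^{1/3}\le N/D$ and $q=P_{\le L}u$. Both $u-q$ and $u_{\rm lo}-q$ have $L^2$ norm $O(1/L)$. Replace the factors $u$ and $u_{\rm lo}$ on the right of (2) by $q$, and call the resulting expression $G_2$. Then $F(u)-F(u_{\rm lo})=G_1+G_2$, where at each time
$$
\|G_1\|_1\lesssim L^{-1}\|u_{\rm hi}\|_\infty,
$$
$$
|G_2(x)|\le\|u_{\rm hi}\|_\infty\int|q(x-z)|\big(2|q(x)|+|q(x-z)|\big)\,d|V|(z).
$$

Let $\|f\|_2=1$, $w=e^{it\Delta}P_Nf$ and $[a,b]\subset J$. To pair $G_1$ with $w$, use $\|w\|_{L^2(J;L^\infty)}\lesssim\ell^{1/2}$ from Lemma 1. To pair $G_2$ with $w$, use Cauchy–Schwarz in $(t,x)$, Lemma 2 for $q(\cdot-z)w$, and $\|q(t)\|_2\le E$. Since $P_NF(u_{\rm lo})=0$, we obtain
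$$
\Big|\int_a^b\!\!\int F(u)\bar w\,dx\,dt\Big|\lesssim\big(\ell^{1/2}L^{-1}+(L/N)^{1/2}\big)\|u_{\rm hi}\|_{L^2((a,b);L^\infty)} .
$$
By duality and Duhamel's formula, $u_N$ satisfies the hypothesis of Lemma 1 with
$$g(t)=C\ell^{1/2}N^{-1/3}\|u_{\rm hi}(t)\|_\infty.$$
That hypothesis gives (6), and the conclusion of Lemma 1 gives (7). ∎

**Proposition 4.** Let $k_0$ be a sufficiently large integer constant. For every integer $k\ge k_0$,
$$
S(D^k,J)\le E\qquad\text{whenever }|J|\le2^{k^2-k_0^2}.
$$

*Proof.* If $|J|\le1$, then (3) and Lemma 1 with $g=CN^{-1/2}E$ give
$$\|u_N\|_{L^2(J;L^\infty)}\lesssim(\log N)^{3/2}N^{-1/2}E.$$
Summing over $N>D^{k_0}$ proves the case $k=k_0$.

Assume the claim for $k$. Let $|J|\le2^{k^2-k_0^2}$ and $N>D^{k+1}$. Then $S(N/D,J)\le E$ and $\ell\lesssim(\log N)^2$. Since $\|u_N(t_0)\|_2\lesssim E/N$, estimate (7) gives
$$
S(D^{k+1},J)\le C\sum_{N>D^{k+1}}(\log N)^4N^{-1/3}E\le C'\,2^{-5k/2}E\le2^{-2k-1}E .
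$$
The last step holds for large $k_0$, because $C'$ is independent of $k$ and $k_0$.

An interval of length at most $2^{(k+1)^2-k_0^2}$ is a union of $2^{2k+1}$ such intervals $J$. Subadditivity completes the induction. ∎

### 2.4. Conclusion

It suffices to prove Theorem A at $t=T$. Take $J=[0,T]$ and write $S(N)=S(N,J)$. Set
$$
k=k_0+\big\lceil\sqrt{\log_2(2+T)}\,\big\rceil,\qquad R=D^k\lesssim e^{9\sqrt{\log(2+T)}} .
$$
The last inequality uses $10\sqrt{\log 2}<9$.

By Proposition 4, $S(R)\le E$. So Proposition 3 applies to every $N\ge DR$, with $\ell\lesssim(\log N)^2$. Put $\sigma=s-\frac1{12}$. Summing (7) over frequencies above $N$ gives
$$
S(N)\le CN^{-\sigma}\|\Phi\|_{H^s}+CN^{-1/4}S(N/D),\qquad N\ge DR .
$$
Choose $k_0$ large enough that also $CR^{-1/4}D^\sigma\le\frac12$. Then $Y(N)=N^\sigma S(N)$ satisfies
$$Y(N)\le C\|\Phi\|_{H^s}+\tfrac12Y(N/D)\qquad (N\ge DR).$$
Also $Y(N)\le(DR)^\sigma E$ for $R\le N<DR$. By induction,
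$$
S(N)\lesssim N^{-\sigma}\big(\|\Phi\|_{H^s}+R^sE\big),\qquad N\ge R .
$$

Insert this in (6). For $N\ge DR$,
$$
N^s\|P_N(u(T)-e^{iT\Delta}\Phi)\|_2\lesssim(\log N)N^{-1/4}\big(\|\Phi\|_{H^s}+R^sE\big),
$$
which is summable in $N$. The remaining frequencies of $u(T)-e^{iT\Delta}\Phi$ contribute $O(R^{s-1}E)$ to its $H^s$ norm. Hence $\|u(T)\|_{H^s}\lesssim\|\Phi\|_{H^s}+R^sE$. ∎

## 3. The torus: proof of Theorem B

We use normalized Haar measure on $\mathbb T^2$. Then $\widehat{V*f}=\hat V\hat f$, where $\hat V$ is real, even and bounded by $\|V\|$. Define
$$
\|v\|_{X^{\sigma,b}}^2=\sum_{n\in\mathbb Z^2}\langle n\rangle^{2\sigma}\|e^{it|n|^2}\hat v(t,n)\|_{H^b(\mathbb R)}^2 .
$$
We use the following standard result.

**Local theory** ([B93]; [So, Proposition 3.1 and Appendix A]). *There are an absolute $b\in(\frac12,1)$ and a time $\delta_0>0$, depending on $s$ and on upper bounds for $E$ and $\|V\|$, with the following property. If $u(t_0)\in H^s$ and $\|u(t_0)\|_{H^1}\le E$, then the solution exists on $[t_0-\delta_0,t_0+\delta_0]$. It agrees there with a function $v$ such that $\|v\|_{X^{\sigma,b}}\lesssim\|u(t_0)\|_{H^\sigma}$ for $\sigma=1$ and $\sigma=s$.*

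The contraction argument in [So] uses $V$ only through $\sup|\hat V|$, so it covers finite measures.

Apply this statement also with $CE$ in place of $E$, and decrease $\delta_0$ accordingly. For $t\in[0,T]$ and $|t'|\le\delta_0$ we then have
$$
\|u(t+t')\|_{H^1}\lesssim E,\qquad\|u(t+t')\|_{H^s}\sim\|u(t)\|_{H^s}. \tag{8}
$$

### 3.1. A lattice count

For dyadic $N\ge1$ let $\mathcal A_N=\{n\in\mathbb Z^2:N\le\langle n\rangle<2N\}$. A *block* is a set
$$
\mathcal B=\{(n_1,n_2,n_3,n_4):\ n_1+n_3=n_2+n_4,\ n_j\in\mathcal A_{N_j}\}.
$$
Write $N\ge N'\ge K\ge L$ for the decreasing rearrangement of $N_1,\dots,N_4$. A nonempty block has $N\sim N'$. On a block, put
$$
\Omega=|n_1|^2-|n_2|^2+|n_3|^2-|n_4|^2.
$$
Then
$$
\Omega=\tfrac12\big(|n_1-n_3|^2-|n_2-n_4|^2\big)=-2(n_1-n_4)\cdot(n_3-n_4). \tag{9}
$$

We need a classical fact: a circle centred in $\frac12\mathbb Z^2$ has $O_\varepsilon(r^\varepsilon)$ lattice points in any disc of radius $r\ge1$. Indeed, if there are three such points, they span a triangle of area at least $\frac12$ with sides at most $2r$. The circle then has radius at most $4r^3$, and the divisor bound for sums of two squares applies.

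**Lemma 5.** For $\varepsilon>0$, $k\in\mathbb Z$ and nonnegative $f_j\in\ell^2(\mathbb Z^2)$,
$$
\sum_{\mathcal B\cap\{\Omega=k\}}\ \prod_{j=1}^4f_j(n_j)\lesssim_\varepsilon\Big(\frac{\langle k\rangle LN}{K}\Big)^{\varepsilon}\prod_{j=1}^4\|f_j\|_{\ell^2}.
$$

*Proof.* By symmetry, possibly changing the sign of $k$, assume $N_4=L$. Put $\alpha=\langle k\rangle L/K$ and $r=\alpha N\ge L$. Let $p=n_1+n_3=n_2+n_4$.

We use Cauchy–Schwarz in the following form. If each pair $(n_1,n_3)$ and each pair $(n_2,n_4)$ occurs at most $\mu$ times in a set of quadruples, then the sum over that set is at most $\mu\prod\|f_j\|_2$.

Given $(n_1,n_3)$, identity (9) puts $n_4$ on a circle centred at $p/2$. Since $|n_4|<2L$, there are $O(r^\varepsilon)$ choices. Likewise, given $(n_2,n_4)$, the point $n_1$ lies on a circle centred at $p/2$.

Fix a small absolute constant $c>0$. If $\alpha\ge c$, then $|n_1|\lesssim r$. There are then $O(r^\varepsilon)$ choices of $n_1$, and we are done.

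Suppose $\alpha<c$. Then $L<cK$, so $|n_1|,|n_3|\gtrsim K$ and $\max(|n_1|,|n_3|)\gtrsim N$. By (9),
$$
|n_1\cdot n_3|\lesssim|k|+LN\lesssim\alpha|n_1||n_3| .
$$
Partition the unit circle into arcs $\omega$ of length comparable to $\alpha$, with midpoints $e_\omega$. If $n_1/|n_1|\in\omega$, then $|n_3\cdot e_\omega|\le C\alpha|n_3|$. Let $f_1^\omega$ and $f_3^\omega$ be the restrictions of $f_1$ and $f_3$ to the nonzero points satisfying these two conditions respectively. Both families have boundedly overlapping supports.

For the quadruples belonging to a fixed $\omega$,
$$
n_1=(p\cdot e_\omega)e_\omega+O(\alpha N).
$$
So $(n_2,n_4)$ confines $n_1$ to a disc of radius $O(r)$, which leaves $O(r^\varepsilon)$ choices. These quadruples therefore contribute
$$O\big(r^\varepsilon\|f_1^\omega\|_2\|f_3^\omega\|_2\|f_2\|_2\|f_4\|_2\big).$$
Sum over $\omega$ by Cauchy–Schwarz. ∎

### 3.2. A time-averaged energy

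Let $R\ge1$. Fix a smooth $\zeta$ with $0\le\zeta\le1$, $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[4,\infty)$. Fix also $0\le\psi\in C_c^\infty(-\delta_0,\delta_0)$ with $\int\psi=1$. Set
$$
m(n)=|n|^{2s}\zeta(|n|^2/R^2),\qquad\mathcal E(t)=\sum_nm(n)|\hat u(t,n)|^2,
$$
$$
G(t)=E^2R^{2s-2}+\int\psi(t')\,\mathcal E(t+t')\,dt' .
$$
By (8),
$$
\|u(t)\|_{H^s}^2\lesssim G(t),\qquad G(0)\lesssim\|\Phi\|_{H^s}^2+E^2R^{2s-2}. \tag{10}
$$

**Proposition 6.** For an absolute constant $c_0>0$,
$$
|G'(t)|\lesssim\frac{\gamma(R)}R\,\|u(t)\|_{H^s}^2,\qquad\text{where }\ \gamma(R)=R^{-c_0}+\sup_{|p|\ge R^{1/3}}|\hat V(p)| .
$$

*Proof.* Differentiating and symmetrizing gives
$$
\mathcal E'=-\tfrac12\operatorname{Im}\sum_{n_1+n_3=n_2+n_4}M\,\hat V(n_1-n_2)\,\hat u(n_1)\overline{\hat u(n_2)}\,\hat u(n_3)\overline{\hat u(n_4)},
$$
where $M=m(n_1)-m(n_2)+m(n_3)-m(n_4)$. The sum converges absolutely for $u\in H^s$, since $s>1$.

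*The multiplier.* On a block, $M=0$ unless $N\ge R/2$. We claim that
$$
|M|\lesssim N^{2s-2}(|\Omega|+K^2). \tag{11}
$$
If the two largest frequencies carry the same sign in $\Omega$, then $N^2\lesssim|\Omega|+K^2$, and (11) follows from $|M|\lesssim N^{2s}$.

If they carry opposite signs, their squared lengths differ by at most $|\Omega|+CK^2$. The derivative of $m$ with respect to $|n|^2$ is $O(|n|^{2s-2})$, uniformly in $R$, so the mean value theorem bounds their contribution to $M$. The other two terms are $O(K^{2s})$. This proves (11).

*The time integrals.* Translate time so that $t=0$, and let $v$ be given by the local theory. Put
$$a_n(t')=e^{it'|n|^2}\hat v(t',n),\qquad x_N^2=\sum_{n\in\mathcal A_N}\|a_n\|_{H^b}^2.$$
Then
$$
x_N\lesssim N^{-1},\qquad\sum_NN^{2s}x_N^2\lesssim\|u(t)\|_{H^s}^2 . \tag{12}
$$
For each quadruple let
$$
Q=\Big|\int\psi\,a_{n_1}\bar a_{n_2}a_{n_3}\bar a_{n_4}\,e^{-it'\Omega}\,dt'\Big|,
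$$
so that $|G'(t)|\le\sum|M||\hat V(n_1-n_2)|\,Q$. We estimate $Q$ in two ways.

First, $H^b(\mathbb R)$ is an algebra and $\|\psi e^{-it'\Omega}\|_{H^{-b}}\lesssim\langle\Omega\rangle^{-b}$. Hence $Q\lesssim\langle\Omega\rangle^{-b}\prod\|a_{n_j}\|_{H^b}$. Sum the two largest frequencies in $\ell^2$ and the two smallest in $\ell^1$. Since $|\Omega|\lesssim N^2$,
$$
\sum_{\mathcal B}|\Omega|\,Q\lesssim N^{2-2b}\,KL\,x_Nx_{N'}x_Kx_L . \tag{13}
$$

Second, write $a_n(t')=\int e^{it'\lambda}\tilde a_n(\lambda)\,d\lambda$. Then
$$
Q\le\int_{\mathbb R^4}|\hat\psi(\Omega-\lambda_1+\lambda_2-\lambda_3+\lambda_4)|\prod_j|\tilde a_{n_j}(\lambda_j)|\,d\lambda_1\cdots d\lambda_4 .
$$
Fix $0<\varepsilon<b-\frac12$. Apply Lemma 5 on each level $\Omega=k$, and use $\sum_k\langle k\rangle^\varepsilon|\hat\psi(k-\lambda)|\lesssim\langle\lambda\rangle^\varepsilon$. Cauchy–Schwarz in each $\lambda_j$ then gives
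$$
\sum_{\mathcal B}Q\lesssim\Big(\frac{LN}K\Big)^{\varepsilon}\prod_j\int\langle\lambda\rangle^\varepsilon\|\tilde a(\lambda)\|_{\ell^2(\mathcal A_{N_j})}d\lambda\lesssim\Big(\frac{LN}K\Big)^{\varepsilon}x_Nx_{N'}x_Kx_L . \tag{14}
$$

*Summation.* By (11)–(14) and $\varepsilon<\frac12$, a block contributes at most a constant times
$$
N^{2s-1}x_Nx_{N'}\Big[N^{1-2b}+\Big(\frac K{NL}\Big)^{1/2}\sup_{\mathcal B}|\hat V(n_1-n_2)|\Big].
$$
We sum the bracket over dyadic $1\le L\le K\le N$.

- The first term sums to $O(N^{1-2b}\log^2(2N))$.
- The factors $(K/(NL))^{1/2}$ sum to $O(1)$. Those with $K\le N^{1/2}$ or $L\ge N^{1/4}$ sum to $O(N^{-1/8})$.
- In the remaining blocks, $|n_1-n_2|=|n_3-n_4|\ge K-2L$, because one of these two pairs contains the smallest frequency. This is at least $R^{1/3}$ once $R$ exceeds an absolute constant.

The bracket therefore sums to $O(\gamma(R))$ for a suitable $c_0$. For bounded $R$ this follows already from the first two items. Finally, by (12),
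$$\sum_{N'\sim N\ge R/2}N^{2s-1}x_Nx_{N'}\lesssim R^{-1}\|u(t)\|_{H^s}^2. \qquad ∎$$

### 3.3. Conclusion

By (10), Proposition 6 and Gronwall's inequality, for every $R\ge1$,
$$
\|u(t)\|_{H^s}\lesssim e^{Ct\gamma(R)/R}\big(\|\Phi\|_{H^s}+ER^{s-1}\big).
$$
Since $\gamma$ is bounded, the choice $R=1+t$ proves the first assertion of Theorem B.

If $V\in L^1$, then $\gamma$ decreases to $0$ by the Riemann–Lebesgue lemma. Put
$$\beta(t)=(1+t)^{-1/2}+\gamma\big((1+t)^{1/2}\big),\qquad R=(1+t)\beta(t).$$
Then $R\ge(1+t)^{1/2}$, so $\gamma(R)\le\beta(t)$ and $t\gamma(R)/R\le1$. The second assertion follows with $\varrho=\beta^{s-1}$. ∎

## 4. Optimality on the torus: proof of Theorem C

The set $\Lambda_k=\{n\in\mathbb Z^2:|n|^2=2^k\}$ consists of exactly four points $\pm n,\pm n^\perp$, where $n^\perp$ is $n$ rotated by $\pi/2$.

Fix an integer $K\ge1$ and $\eta>0$, and put $\Lambda=\Lambda_0\cup\dots\cup\Lambda_K$. Let $U$ be the real even trigonometric polynomial with Fourier coefficients
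$$U_n=\eta|n|^2\ \text{ for } n\in\Lambda,\qquad U_n=0\ \text{ otherwise}.$$

**Lemma 7.** Let $w$ solve
$$
iw_t+\epsilon^{-2}\Delta w=(U*|w|^2)w,\qquad w(0)=\sqrt{1-4\epsilon^2}+i\epsilon\sum_{n\in\Lambda_0}e^{in\cdot x}.
$$
There is $\tau_*=\tau_*(K,\eta)>0$ such that, for all sufficiently small $\epsilon>0$,
$$
|\hat w(\tau_*/\epsilon,n)|\ge\tfrac12\,2^{-K/2}\epsilon\qquad(n\in\Lambda_K).
$$

*Proof.* Constants in this proof depend on $K$ and $\eta$. The solution is smooth and global, since adding a constant to $U$ makes it nonnegative and changes $w$ only by a phase.

*Step 1: removing the zero mode.* The mass equals $1$, and
$$\epsilon^{-2}\|\nabla w\|_2^2+\tfrac12\int(U*|w|^2)|w|^2$$
is conserved. The second term is bounded in absolute value by $\|U\|_\infty$, so $\|\nabla w\|_2\lesssim\epsilon$ for all time. For small $\epsilon$ we can therefore write
$$
w=e^{i\theta(t)}(\alpha(t)+\epsilon z),\qquad \theta(0)=0,
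$$
where $z$ has mean zero, $\|z\|_{H^1}\lesssim1$, and $\alpha=(1-\epsilon^2\|z\|_2^2)^{1/2}=1+O(\epsilon^2)$.

Since $U_0=0$,
$$U*|w|^2=\epsilon\alpha\,U*(z+\bar z)+\epsilon^2\,U*|z|^2.$$
The real part of the zero Fourier mode of the equation for $e^{-i\theta}w$ gives $d\theta/dt=O(\epsilon^2)$.

Let primes denote derivatives in the slow time $\tau=\epsilon t$, and put $\omega_n=\epsilon^{-3}|n|^2+\epsilon^{-1}U_n$. For $n\ne0$, the Fourier coefficients of $z$ satisfy
$$
iz_n'=\omega_nz_n+\epsilon^{-1}U_n\overline{z_{-n}}+\sum_{p+q=n}U_pz_pz_q+\sum_q(U_n+U_q)z_{n+q}\overline{z_q}+O(\epsilon).
$$
Here and below, errors are measured in $\ell^2$, uniformly in time.

*Step 2: averaging.* Set $c_0=0$ and
$$
c_n=e^{i\omega_n\tau}\big(z_n+\kappa_n\overline{z_{-n}}\big),\qquad\kappa_n=\frac{\epsilon^2U_n}{2|n|^2}\qquad(n\neq0).
$$
We have $i(\overline{z_{-n}})'=-\omega_n\overline{z_{-n}}+O(\epsilon^{-1})$ and $2\kappa_n\omega_n=\epsilon^{-1}U_n+O(\epsilon)$. The term $\epsilon^{-1}U_n\overline{z_{-n}}$ therefore cancels up to $O(\epsilon)$, and
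$$
ic_n'=\tfrac12\sum_{p+q=n}(U_p+U_q)e^{i\tau\Theta(p,q)}c_pc_q+\sum_q(U_n+U_q)e^{-i\tau\Theta(n,q)}c_{n+q}\overline{c_q}+O(\epsilon), \tag{15}
$$
where
$$
\Theta(p,q)=\omega_{p+q}-\omega_p-\omega_q=2\epsilon^{-3}p\cdot q+\epsilon^{-1}(U_{p+q}-U_p-U_q).
$$

The sequence $(\langle n\rangle c_n)$ is bounded in $\ell^2$. Since $(U_n)$ has finite support, (15) shows that $c'$ is also bounded in $\ell^2$. By Arzelà–Ascoli, every sequence $\epsilon\to0$ has a subsequence along which $c$ converges in $\ell^2$, locally uniformly in $\tau$.

Call a pair of nonzero $p,q$ *resonant* if $p\cdot q=0$ and $U_{p+q}=U_p+U_q$. Then $\Theta(p,q)=0$. For every other pair of nonzero vectors, $|\Theta(p,q)|\to\infty$ as $\epsilon\to0$.

Integrate (15) in $\tau$ for fixed $n$. The tails of the sums are uniformly small, and each nonresonant term tends to zero by the Riemann–Lebesgue lemma. So the limit solves (15) with only the resonant terms and no error.

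*Step 3: the limit system.* A resonant pair has coefficient $U_p+U_q=U_{p+q}$. It therefore contributes only if $n=p+q\in\Lambda_k$ for some $k\le K$.

In that case $|p-q|=|n|$, so $p-q\in\Lambda_k$. Since $p,q\ne0$, we get $p-q=\pm n^\perp$. Thus $k\ge1$ and
$$\{p,q\}=\{(n\pm n^\perp)/2\}\subset\Lambda_{k-1}.$$
Conversely, all these pairs are resonant.

The modes in $\Lambda$ therefore solve a closed finite system. For $n\in\Lambda_k$,
$$
ic_n'=\mathbf 1_{k\ge1}\,\eta2^k\,c_{(n+n^\perp)/2}\,c_{(n-n^\perp)/2}+\mathbf 1_{k<K}\,\eta2^{k+1}\sum_{q=\pm n^\perp}c_{n+q}\overline{c_q}.
$$
Its unique solution with our initial data is $c_n=iy_k$ on $\Lambda_k$, where $y$ is real and solves
$$
y_k'=\eta2^k\big(y_{k-1}^2-4y_ky_{k+1}\big),\qquad y_{-1}=y_{K+1}=0,\qquad y(0)=(1,0,\dots,0).
$$
This limit does not depend on the subsequence. Hence, as $\epsilon\to0$,
$$\epsilon^{-1}|\hat w(\tau/\epsilon,n)|\to|y_k(\tau)|\qquad(n\in\Lambda_k).$$

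*Step 4: complete transfer.* The system conserves $\sum_k2^ky_k^2=1$, and $y_K$ is nondecreasing. So $y_K$ is constant on the $\omega$-limit set, which is nonempty, compact and invariant.

Along any orbit in that set, the equation for $y_K$ forces $y_{K-1}\equiv0$. The equation for $y_{K-1}$ then forces $y_{K-2}\equiv0$, and so on. Therefore $y_K(\tau)\to2^{-K/2}$. Choose $\tau_*$ with $y_K(\tau_*)>\frac12\,2^{-K/2}$. ∎

**Proof of Theorem C.** For each $j\ge1$ take $K=j$, and choose $\eta$ so small that the corresponding polynomial $U^{(j)}$ satisfies $\|U^{(j)}\|_\infty\le2^{-j}$. Let $\tau_j$ be given by Lemma 7.

Choose distinct odd primes $p_j$ so large that Lemma 7 applies with $\epsilon=1/p_j$, and so that $t_j=\tau_jp_j$ satisfies
$$t_j\ge j,\qquad \varrho(t_j)\,\tau_j^{s-1}\le1.$$
Let $w_j$ be the solution in Lemma 7 with these parameters. Define
$$
V(x)=1+\sum_{j\ge1}U^{(j)}(p_jx).
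$$
This function is continuous, even and nonnegative.

For $l\ne j$, the frequencies of $U^{(l)}(p_l\,\cdot)$ have squared length $p_l^22^k$, so none lies in $p_j\mathbb Z^2$. It follows that $u_j(t,x)=e^{-it}w_j(t,p_jx)$ satisfies
$$V*|u_j|^2=1+(U^{(j)}*|w_j|^2)(p_jx).$$
Hence $u_j$ solves (1). Its datum $\Phi_j$ has $\|\Phi_j\|_{H^1}^2=5$, and
$$
\|\Phi_j\|_{H^s}+\varrho(t_j)t_j^{s-1}\le C_s\,p_j^{s-1}.
$$
By Lemma 7,
$$
\|u_j(t_j)\|_{H^s}\ge(2^{j/2}p_j)^s\cdot\tfrac12\,2^{-j/2}p_j^{-1}=\tfrac12\,2^{j(s-1)/2}p_j^{s-1}.
$$
The ratio in Theorem C therefore tends to infinity. ∎

## References

- [B93] J. Bourgain, *Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I*, Geom. Funct. Anal. 3 (1993).
- [B96] J. Bourgain, *On the growth in time of higher Sobolev norms of smooth solutions of Hamiltonian PDE*, Int. Math. Res. Not. (1996).
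- [Ch] X. Chen, *Infinite cascades for the defocusing cubic nonlinear Schrödinger equation on the square torus*, arXiv:2611.24906.
- [CK] M. Christ, A. Kiselev, *Maximal functions associated to filtrations*, J. Funct. Anal. 179 (2001).
- [CKSTT04] J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, *Global existence and scattering for rough solutions of a nonlinear Schrödinger equation on $\mathbb R^3$*, Comm. Pure Appl. Math. 57 (2004).
- [CKSTT10] J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, *Transfer of energy to high frequencies in the cubic defocusing nonlinear Schrödinger equation*, Invent. Math. 181 (2010).
- [D] B. Dodson, *Global well-posedness and scattering for the defocusing, $L^2$-critical, nonlinear Schrödinger equation when $d=2$*, Duke Math. J. 165 (2016).
- [IT] M. Ifrim, D. Tataru, *Global solutions for 1D cubic defocusing dispersive equations: Part I*, Forum Math. Pi 11 (2023).
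- [KP] N. Katz, N. Pavlović, *Finite time blow-up for a dyadic model of the Euler equations*, Trans. Amer. Math. Soc. 357 (2005).
- [KRS] A. Kapetanios, J. L. Rodrigo, V. Sohinger, *Bounds on the growth of high Sobolev norms of solutions to the fractional nonlinear Schrödinger equation on $\mathbb R^2$ and $\mathbb R^3$*, arXiv:2606.14384.
- [PTV] F. Planchon, N. Tzvetkov, N. Visciglia, *On the growth of Sobolev norms for NLS on 2- and 3-dimensional manifolds*, Anal. PDE 10 (2017).
- [PV] F. Planchon, L. Vega, *Bilinear virial identities and applications*, Ann. Sci. Éc. Norm. Supér. 42 (2009).
- [So] V. Sohinger, *Bounds on the growth of high Sobolev norms of solutions to 2D Hartree equations*, Discrete Contin. Dyn. Syst. 32 (2012); arXiv:1003.5709.
- [St] G. Staffilani, *Quadratic forms for a 2-D semilinear Schrödinger equation*, Duke Math. J. 86 (1997).
- [Z] S. Zhong, *The growth in time of higher Sobolev norms of solutions to Schrödinger equations on compact Riemannian manifolds*, J. Differential Equations 245 (2008).
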